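\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lv}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Commuting Triples in Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
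The scheme $C_m(\g)$ of commuting $m$-tuples in a simple Lie algebra $\g$ has a
component whose general point lies in a Cartan subalgebra. We show that when
$m\geq 3$ and $\g$ is not of type $A$, this is the only component if and only
if $m=3$ and $\g=\so_8$. The cases that had remained open were those of triples
in types $D_4,\dots,D_9$ and $E_6$.

For $\so_8$, we restrict the centralizers that can occur on a second component
and exclude the nilpotent orbits one at a time. For $\so_{10}$, we use
quaternion multiplication to write down a smooth point of a component of
dimension $51$, four less than that of the principal component. This component
accounts for reducibility in all the larger algebras of types $D$ and $E$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The commuting scheme $C_m(\g)$ of a reductive Lie algebra $\g$ parametrizes
tuples $(x_1,\dots,x_m)\in\g^m$ with $[x_i,x_j]=0$ for all $i$ and $j$. Its
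\textsf{principal component} $R_m(\g)$ is the closure of the set of tuples whose
entries lie in a common Cartan subalgebra, and it has dimension
$\dim\g+(m-1)\rk\g$. The question addressed here is whether there are other
components, that is, whether some commuting tuple fails to be a limit of
semisimple ones. We complete the answer for all simple Lie algebras outside
type $A$.

The ground field $k$ is algebraically closed of characteristic~$0$.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra which is not isomorphic to any $\sll_n$, and
let $m\geq 3$. Then $C_m(\g)$ is irreducible if and only if $m=3$ and
$\g\cong\so_8$.
\end{thm}

For pairs, Richardson proved that $C_2(\g)$ is always irreducible~\cite{Ric}.
For triples of matrices, $C_3(\sll_n)$ is irreducible when
$n\leq 10$~\cite{GS,Siv} and reducible when $n\geq 29$~\cite{Gur,HO}. The exact
threshold is unknown (see~\cite{Jel}), and we do not address it. The other types
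were studied by Kova\v{c}evi\'c, who proved that $C_m(\g)$ is reducible in the
following cases~\cite[Theorem~1.1]{Kov}:
\begin{enumerate}
\item $m\geq 4$ and $\g$ is simple and different from $\sll_2$ and $\sll_3$;
\item $m=3$ and $\g$ has type $B_l$ or $C_l$ with $l\geq2$, type $D_l$ with
$l\geq 10$, or type $E_7$, $E_8$, $F_4$ or $G_2$.
\end{enumerate}
Outside type $A$, this leaves triples in $D_4,\dots,D_9$ and $E_6$. These seven
cases are the new content of Theorem~\ref{thm:main}.

Six of them are decided by a single triple of $10\times10$ matrices. The
component on which it lies is smaller than the principal one, so it cannot be
detected by constructing large families. We detect it by its small tangent
space. This method is due to Iarrobino and Emsalem for Hilbert schemes of
points~\cite{IE}; see also the graded tangent space computations
in~\cite[Section~5]{CEVV}. It was applied to commuting matrices in~\cite{JS} and
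to other Lie algebras in~\cite{Kov}.

Let $W$ be the quaternion algebra over $k$, with basis $1,e_1,e_2,e_3$ and
relations $e_1^2=e_2^2=e_3^2=e_1e_2e_3=-1$. Write $\re$ for the coefficient of
$1$, and let $U$ be the span of $e_1,e_2,e_3$. We realize $\so_{10}$ on
$U\oplus W\oplus U^*$ with the symmetric form
\begin{equation}\label{eqn:form}
\big((u,w,\phi),(u',w',\phi')\big)=\phi(u')+\phi'(u)+\re(ww').
\end{equation}

\begin{thm}\label{thm:so10}
The three operators
\[
x_i(u,w,\phi)=\big(0,\ e_iu,\ [u'\mapsto-\re(we_iu')]\big),\qquad i=1,2,3,
\]
form a smooth point of the scheme $C_3(\so_{10})$. The component through this
point has dimension $51$ and consists of nilpotent triples. In particular it
differs from $R_3(\so_{10})$, which has dimension $55$.
\end{thm}

The same deficit in dimension occurs whenever the Dynkin diagram contains $D_5$.

\begin{thm}\label{thm:DE}
If $\g$ has type $D_l$ with $l\geq 5$, or type $E_6$, $E_7$ or $E_8$, then
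$C_3(\g)$ has a generically smooth component of dimension $\dim R_3(\g)-4$.
\end{thm}

There is a corresponding statement for representation varieties of free abelian
groups, whose irreducibility in type $A$ is discussed in~\cite{FL}.

\begin{cor}\label{cor:groups}
Let $G$ be a connected simple complex algebraic group, not of type $A$, and let
$m\geq3$. The trivial homomorphism lies on only one irreducible component of
$\Hom(\mathbb Z^m,G)$ if and only if $m=3$ and $G$ has type $D_4$.
\end{cor}

Section~\ref{sec:background} fixes notation and collects general facts about
commuting triples. Section~\ref{sec:so8} proves that $C_3(\so_8)$ is
irreducible, with the cases listed in Table~\ref{tbl:orbits}.
Section~\ref{sec:so10} constructs the small component for $\so_{10}$. The
results above are deduced in Section~\ref{sec:proofs}, and
Section~\ref{sec:questions} records some questions that remain.

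\section{Background}\label{sec:background}

In this section, $\g$ is the Lie algebra of a connected reductive group $G$. We
write $\z(X)$ for the centralizer of $X$ in $\g$, and
$\z(X,Y)=\z(X)\cap\z(Y)$.

\subsection{The principal component}

The group $G$ acts on $C_m(\g)$ by conjugation, and $GL_m$ acts by taking linear
combinations of the entries. Both groups are connected, so they preserve every
irreducible component. In particular, each component is a cone and is stable
under permuting the entries. A commuting tuple with a regular semisimple entry
lies in a Cartan subalgebra, and hence in $R_m(\g)$. The following standard
consequence of Richardson's theorem extends this observation.

\begin{lemma}\label{lem:regular}
If $(X,Y,Z)\in C_3(\g)$ and $\dim\z(X,Y)\leq\rk\g$, then $(X,Y,Z)\in R_3(\g)$.
\end{lemma}

\begin{proof}
Since $C_2(\g)$ is irreducible, the minimum of $\dim\z(X,Y)$ on it is $\rk\g$,
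and this minimum is attained on an irreducible open set. The commuting triples
lying over this set form a vector bundle. Those with regular semisimple first
entry are dense in the bundle.
\end{proof}

\subsection{Tangent spaces}

The tangent space $T_xC_3(\g)$ at $x=(x_1,x_2,x_3)$ is the kernel of the map
$D_x\colon\g^3\to\g^3$ given by
\[
D_x(y)=\big([x_2,y_3]-[x_3,y_2],\ [x_3,y_1]-[x_1,y_3],\
[x_1,y_2]-[x_2,y_1]\big).
\]
When $\g$ is semisimple with Killing form $\kappa$, it is well known that
$C_3(\g)$ is the critical locus of $\kappa(x_1,[x_2,x_3])$, and $D_x$ is the
Hessian. Its symmetry halves the computation at a homogeneous point.

\begin{lemma}\label{lem:duality}
Let $\g=\bigoplus_j\g_j$ be a $\mathbb Z$-graded semisimple Lie algebra and let
$x\in\g_1^3$ be a commuting triple. If $D_j\colon\g_j^3\to\g_{j+1}^3$ denotes
the restriction of $D_x$, then
\[
\dim T_xC_3(\g)=3\dim\g-2\sum_{j<0}\operatorname{rank}D_j.
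\]
\end{lemma}

\begin{proof}
Give $\g^3$ the form $\langle y,z\rangle=\sum_i\kappa(y_i,z_i)$. Then
\[
\langle D_xy,z\rangle=\sum_{a,b,c}\epsilon_{abc}\,\kappa(x_a,[y_b,z_c]),
\]
where $\epsilon$ is the alternating symbol. This is symmetric in $y$ and $z$.
The form identifies $\g_{-j}^3$ with the dual of $\g_j^3$, so $D_j$ and
$D_{-1-j}$ are transposes and have the same rank.
\end{proof}

\subsection{Levi subalgebras}

The next lemma is a version of Kova\v{c}evi\'c's theorem on adding
diagonals~\cite{Kov}. We include a proof of the form that we use.

\begin{lemma}\label{lem:induction}
Let $\lv\subset\g$ be a Levi subalgebra and let $\lv'=[\lv,\lv]$. Suppose that
$C_3(\lv')$ has a generically smooth component $N$ which consists of nilpotent
triples and has dimension $\dim R_3(\lv')-d$. Then $C_3(\g)$ has a generically
smooth component of dimension $\dim R_3(\g)-d$.
\end{lemma}

\begin{proof}
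Let $\mathfrak c$ be the center of $\lv$, and choose $s\in\mathfrak c$ with
$\z(s)=\lv$. Then $\g=\lv'\oplus\mathfrak c\oplus\mathfrak m$ as an
$\lv$-module, where $\mathfrak m=[s,\g]$. Choose $x\in N$ at which $C_3(\lv')$
is smooth, and put $x'=(s+x_1,x_2,x_3)$.

Since $\ad x_1$ is nilpotent and commutes with $\ad s$, the operator
$\ad(s+x_1)$ is invertible on $\mathfrak m$. Therefore a vector
$y\in\mathfrak m^3\cap\ker D_{x'}$ is determined by $y_1$. The map $D_{x'}$
preserves the decomposition of $\g^3$ and agrees with $D_x$ on $\lv^3$, so
\[
\dim T_{x'}C_3(\g)\leq\dim N+3\dim\mathfrak c+\dim\mathfrak m=\dim R_3(\g)-d.
\]

For the opposite bound, consider the map
$G\times N\times\mathfrak c^3\to C_3(\g)$ sending $(g,y,z)$ to $g\cdot(y+z)$.
Its source is irreducible and is smooth at $(1,x,(s,0,0))$. The image of the
differential there contains the direct sum of $T_xN$, $\mathfrak c^3$ and the
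subspace $\{[\xi,x']\mid\xi\in\mathfrak m\}$ of $\mathfrak m^3$, which has
dimension $\dim\mathfrak m$. Thus the image of the map has dimension at least
$\dim R_3(\g)-d$. It follows that $C_3(\g)$ is smooth of this dimension at $x'$.
\end{proof}

\section{Commuting triples in $\so_8$}\label{sec:so8}

In this section, $\g=\so(V)$ for a nondegenerate quadratic space $V$ of
dimension $8$, and $R=R_3(\g)$. We identify $\g$ with $\bigwedge^2V$ by letting
$a\wedge b$ act as $v\mapsto(b,v)a-(a,v)b$. The adjoint action is then the
natural action on $\bigwedge^2V$.

We first show that a component other than $R$ would contain a triple outside $R$
with a very restricted centralizer. We then go through the possible orbits of
the first entry. For each orbit, we prove either that the restriction cannot be
met or that every triple meeting it lies in $R$.

\subsection{Reduction to tight triples}

Let $X\in\g$ be nilpotent, and complete it to an $\sll_2$-triple with semisimple
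element $h$ (with $h=0$ if $X=0$). The eigenvalues of $\ad h$ give gradings
$\g=\bigoplus_i\g_i$ and $\z(X)=\bigoplus_{i\geq0}\z_i$. By the representation
theory of $\sll_2$,
\[
\uu(X):=\z(X)\cap[\g,X]=\bigoplus_{i>0}\z_i.
\]

\begin{defn}
A commuting triple $(X,Y,Z)$ is \textsf{tight} if $X$ is nilpotent and
$\z(X,Y)\subset\uu(X)\cap\overline{G\cdot X}$.
\end{defn}

In a tight triple, $Y$ and $Z$ belong to both $\uu(X)$ and
$\overline{G\cdot X}$. The next lemma combines the reduction to Levi subalgebras
from~\cite{Ric} with an orbit closure argument of the kind used by Premet for
nilpotent pairs~\cite{Pre}.

\begin{lemma}\label{lem:tight}
If $C_3(\g)$ is reducible, then there is a tight triple outside $R$.
\end{lemma}

\begin{proof}
Let $K\neq R$ be a component, and let $K^\circ$ be the dense open set of its
points which lie on no other component. Take $(X,Y,Z)\in K^\circ$. If the
semisimple part $X_s$ were nonzero, the triple would lie in $C_3(\lv)$ for the
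proper Levi subalgebra $\lv=\z(X_s)$. The simple factors of $\lv$ are among
$\sll_2$, $\sll_3$ and $\sll_4$, and the variety of commuting triples of
$n\times n$ matrices is irreducible for $n\leq4$~\cite{GS}. The triple would
therefore lie in $R_3(\lv)\subset R$. Hence $X$ is nilpotent.

The first projection of $K$ is thus an irreducible $G$-stable set of nilpotent
elements, so it has a dense orbit $\mathcal O$. Because $K$ is stable under
permutations, every entry of every point of $K$ lies in
$\overline{\mathcal O}$.

Now choose $(X,Y,Z)\in K^\circ$ with $X\in\mathcal O$. The irreducible set
$\{(X,Y)\}\times\z(X,Y)$ meets $K^\circ$, so it is contained in $K$. This gives
$\z(X,Y)\subset\overline{\mathcal O}$. Since $\z(X,Y)$ is a linear space through
$X$, it also lies in the tangent space to $\overline{\mathcal O}$ at $X$, which
is $[\g,X]$.
\end{proof}

There are twelve nilpotent orbits in $\so_8$. They are indexed by the Jordan
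types in Table~\ref{tbl:orbits}, with two orbits for each of $(4,4)$ and
$(2^4)$~\cite[Chapter~5]{CM}. The weighted Dynkin diagrams show that triality
permutes the three orbits of types $(5,1^3)$ and $(4,4)$, and also the three
orbits of types $(3,1^5)$ and $(2^4)$. Automorphisms of $\g$ preserve both
tightness and $R$, so we may omit the types $(4,4)$ and $(2^4)$.

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|l|}
\hline
Jordan type of $X$ & $\dim\z(X)$ & $\dim\z_0$ & tight triples & reference\\
\hline
$(1^8)$ & 28 & 28 & none & Prop.~\ref{prop:small}\\
$(2^2,1^4)$ & 18 & 9 & none & Prop.~\ref{prop:small}\\
$(3,1^5)$, $(2^4)$ & 16 & 10 & none & Prop.~\ref{prop:small}\\
$(3,2^2,1)$ & 12 & 3 & none & Prop.~\ref{prop:3221}\\
$(3^2,1^2)$ & 10 & 2 & all in $R$ & Prop.~\ref{prop:3311}\\
$(5,1^3)$, $(4,4)$ & 8 & 3 & none & Prop.~\ref{prop:small}\\
$(5,3)$ & 6 & 0 & all in $R$ & Prop.~\ref{prop:large}\\
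$(7,1)$ & 4 & 0 & all in $R$ & Prop.~\ref{prop:large}\\
\hline
\end{tabular}
\medskip
\caption{Tight triples $(X,Y,Z)$ in $\so_8$, arranged by the orbit of $X$.}
\label{tbl:orbits}
\end{table}

\subsection{Orbits with no tight triples}

For these orbits we produce an element of $\z(X,Y)$ whose component in $\z_0$
is nonzero.

\begin{prop}\label{prop:small}
There is no tight triple in which $X$ has type $(1^8)$, $(2^2,1^4)$, $(3,1^5)$
or $(5,1^3)$.
\end{prop}

\begin{proof}
Let $Y\in\uu(X)$. If $X=0$, then $\uu(X)=0$ and $\z(X,Y)=\g$. In type
$(2^2,1^4)$, we have $\z_0=\mathfrak{sp}_2\oplus\so_4$ and
$\uu(X)=\z_1\oplus kX$ with $\dim\z_1=8$. So $\ad Y$ maps the $9$-dimensional
space $\z_0$ to $\z_1$, and it has a nonzero kernel there.

In types $(3,1^5)$ and $(5,1^3)$, let $r$ be the number of blocks of size $1$.
Then $\z_0=\so_r$, and $\uu(X)$ is the sum of the standard representation $k^r$
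and a trivial representation. Since $r\geq3$, every vector of $k^r$ is
annihilated by a nonzero element of $\so_r$.
\end{proof}

\begin{prop}\label{prop:3221}
There is no tight triple in which $X$ has type $(3,2^2,1)$.
\end{prop}

\begin{proof}
Choose a basis $p,q_1,q_2,w,w',q_1^*,q_2^*,p^*$ of $V$ whose only nonzero
pairings are
\[
(p,p^*)=(q_i,q_i^*)=(w,w)=(w',w')=1.
\]
We may take $X=p\wedge w+q_1\wedge q_2$, with $h$ acting on this basis by the
weights $2,1,1,0,0,-1,-1,-2$. Let $Q=\langle q_1,q_2\rangle$. For $q\in Q$, let
$\tilde q$ be the unique vector of $\langle q_1^*,q_2^*\rangle$ with
$X\tilde q=q$. Then $\uu(X)=\z_1\oplus\z_2\oplus\z_3$, where
\[
\z_1=\{w'\wedge a+w\wedge b-p\wedge\tilde b\mid a,b\in Q\},\quad
\z_2=\langle X,\ p\wedge w,\ p\wedge w'\rangle,\quad
\z_3=p\wedge Q.
\]

Suppose that $(X,Y,Z)$ is tight. Write $Y=Y_1+Y_2+Y_3$ accordingly, with $Y_1$
given by $a,b\in Q$ and with $Y_3=p\wedge c$. Since $Y\in\overline{G\cdot X}$,
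its rank is at most $4$, so $Y\wedge Y\wedge Y=0$ in $\bigwedge^6V$. The
component of weight $3$ in this equation is
\[
w'\wedge a\wedge w\wedge b\wedge p\wedge\tilde b=0.
\]
Hence $a$ and $b$ are linearly dependent. Write $a=\alpha q$ and $b=\beta q$
with $0\neq q\in Q$. If $a=b=0$, choose $q$ so that $c\in kq$.

Set $\xi=q\wedge\tilde q$. This is a nonzero element of $\z_0$, because it has
weight $0$ and $[X,\xi]=q\wedge q=0$. Since
$(q,\tilde q)=(X\tilde q,\tilde q)=0$, the operator $\xi$ annihilates
$p,w,w',q$ and $\tilde q$. It therefore commutes with $Y_1$ and $Y_2$. We find
\[
[\xi,Y]=(\tilde q,c)\,p\wedge q,\qquad
[p\wedge w',Y]=\alpha\,p\wedge q,\qquad
[p\wedge w,Y]=\beta\,p\wedge q.
\]
If $\alpha=\beta=0$, then $(\tilde q,c)=0$ by the choice of $q$. So in every
case there is an $\eta\in\z_2$ with $[\xi+\eta,Y]=0$. The element $\xi+\eta$
lies in $\z(X,Y)$ but not in $\uu(X)$, a contradiction.
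\end{proof}

\subsection{Orbits whose tight triples lie in the principal component}

\begin{prop}\label{prop:large}
Every commuting triple in which $X$ has type $(7,1)$ or $(5,3)$ lies in $R$.
\end{prop}

\begin{proof}
In type $(7,1)$ we have $\dim\z(X)=4$, and Lemma~\ref{lem:regular} applies.

In type $(5,3)$, write $V=k[t]/(t^5)\,e\oplus k[t]/(t^3)\,f$, with $X$ acting as
$t$. We take the two summands to be orthogonal, with
\[
(t^ie,t^je)=(-1)^i\delta_{i+j,4},\qquad
(t^if,t^jf)=-(-1)^i\delta_{i+j,2}.
\]
Define $k[t]$-linear operators $T$ and $B_0,B_1,B_2$ by
\[
Te=0,\qquad Tf=tf,\qquad B_je=t^jf,\qquad B_jf=(-1)^jt^{j+2}e.
\]
These are skew-adjoint, and together with $X$ and $X^3$ they form a basis of the
$6$-dimensional algebra $\z(X)$. The elements $X$, $X^3$ and $B_2$ are central
in $\z(X)$, and
\[
[T,B_0]=B_1,\qquad [T,B_1]=B_2,\qquad [B_0,B_1]=2X^3.
\]
The bracket is thus injective on $\bigwedge^2\langle T,B_0,B_1\rangle$. It
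follows that every noncentral element of $\z(X)$ has a $4$-dimensional
centralizer in $\z(X)$.

If $Y$ is noncentral, then $(X,Y,Z)\in R$ by Lemma~\ref{lem:regular}. If $Y$ is
central, the same lemma, with the last two entries exchanged, gives
$(X,Y,Z')\in R$ for every noncentral $Z'\in\z(X)$. Such elements $Z'$ are dense
in $\z(X)$, so again $(X,Y,Z)\in R$.
\end{proof}

For the last orbit we construct the degenerations directly.

\begin{prop}\label{prop:3311}
Every tight triple in which $X$ has type $(3^2,1^2)$ lies in $R$.
\end{prop}

\begin{proof}
Write $V=F\oplus V_0\oplus F'$ for the eigenspaces of $h$ of weights $2,0,-2$.
Their dimensions are $2,4,2$. The entries of a tight triple lie in
\[
\n=\g_2\oplus\g_4,\qquad\text{where }\g_2=F\wedge V_0\text{ and }
\g_4=\textstyle\bigwedge^2F.
\]
We show that every commuting triple in $\n$ belongs to $R$.

The bracket $[\ell\wedge w,\ell'\wedge w']=(w,w')\,\ell'\wedge\ell$ is a
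symplectic form on $\g_2$ with values in the line $\g_4$, which is central in
$\n$. So the set of commuting triples in $\n$ is the union of the spaces
$(L\oplus\g_4)^3$, as $L$ runs over the Lagrangian subspaces of $\g_2$. These
spaces form a vector bundle over an irreducible base. We may therefore assume
that $L$ is general and that the three components in $L$ are linearly
independent. Conjugation by $\exp\xi$ with $\xi\in\g_2$ then changes the three
components in $\g_4$ by arbitrary amounts. It thus suffices to prove that
$L^3\subset R$ for general $L$.

Let $a,b$ be a basis of $F$. A general Lagrangian is a graph
$\{a\wedge w+b\wedge Sw\mid w\in V_0\}$, where $S$ is self-adjoint with distinct
eigenvalues $s_1,\dots,s_4$. If $w_1,\dots,w_4$ is an orthonormal eigenbasis,
then
\[
L=\langle\ell_1\wedge w_1,\dots,\ell_4\wedge w_4\rangle,
\qquad\ell_i=a+s_ib.
\]
Any three of the squares $\ell_i^2$ form a basis of $\Sym^2F$. After rescaling
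the $\ell_i$, we may therefore assume that $\sum_i\ell_i^2=0$.

This relation says that the injection $F'\to k^4$ given by
$v\mapsto((\ell_i,v))_i$ has isotropic image for the standard form on $k^4$. By
Witt's theorem, it extends to an isometry $F\oplus F'\to k^4$. Let
$v_1,\dots,v_4$ be the preimages of the standard basis. Then $v_i-\ell_i$ is
orthogonal to $F'$, so $v_i=\ell_i+\ell_i'$ with $\ell_i'\in F'$.

The vectors $v_i$ and $w_i$ together form an orthonormal basis of $V$, so the
four elements $v_i\wedge w_i$ span a Cartan subalgebra. Conjugate it by the
isometry which acts on $F,V_0,F'$ by $t^{-1},1,t$. We see that for each
$t\neq0$ the elements
\[
(\ell_i+t^2\ell_i')\wedge w_i,\qquad 1\leq i\leq4,
\]
span a Cartan subalgebra. At $t=0$ they become a basis of $L$, and hence
$L^3\subset R$.
\end{proof}

\begin{thm}\label{thm:so8}
The scheme $C_3(\so_8)$ is irreducible of dimension $36$.
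\end{thm}

\begin{proof}
By the propositions cited in Table~\ref{tbl:orbits}, every tight triple lies in
$R$. Now apply Lemma~\ref{lem:tight}.
\end{proof}

\section{A small component of $C_3(\so_{10})$}\label{sec:so10}

In this section, $V=U\oplus W\oplus U^*$ carries the form~\eqref{eqn:form}, and
$\g=\so(V)$. We compute the tangent space at the triple $x$ of
Theorem~\ref{thm:so10}, and then find a family of the same dimension through
$x$.

\subsection{A grading of $\so_{10}$}

We identify $W$ with its dual using $(w,w')=\re(ww')$, and we write $A^*$ for
the transpose of a linear map $A$. Place $U$, $W$ and $U^*$ in degrees $-1$, $0$
and $1$. The resulting summands $\g_{-2},\dots,\g_2$ have dimensions
$3,12,15,12,3$. The spaces $\g_1$, $\g_{-1}$ and $\g_{-2}$ consist,
respectively, of the operators
\begin{align*}
X_A(u,w,\phi)&=(0,\ Au,\ -A^*w), && A\colon U\to W,\\
Y_C(u,w,\phi)&=(-C^*w,\ C\phi,\ 0), && C\colon U^*\to W,\\
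Z_P(u,w,\phi)&=(P\phi,\ 0,\ 0), && P\colon U^*\to U,\quad P^*=-P.
\end{align*}
Composing these operators gives
\begin{align}
[X_A,X_B](u,w,\phi)&=\big(0,\ 0,\ (B^*A-A^*B)u\big),\label{eqn:XX}\\
[X_A,Y_C](u,w,\phi)&=\big(C^*Au,\ (CA^*-AC^*)w,\ -A^*C\phi\big),\label{eqn:XY}\\
[X_A,Z_P]&=Y_{AP}.\label{eqn:XZ}
\end{align}

\subsection{The quaternion triple}

Let $A_i\colon U\to W$ be left multiplication by $e_i$, so that $x_i=X_{A_i}$.

\begin{lemma}\label{lem:quat}
The maps $A_1,A_2,A_3$ have the following properties.
\begin{enumerate}
\item $A_i^*A_j=A_j^*A_i$ for all $i,j$. Hence $x$ is a commuting triple.
\item If $u_1,u_2,u_3\in U$ satisfy $A_iu_j=A_ju_i$ for all $i,j$, then they are
all zero.
\item If $w_1,w_2,w_3\in W$ satisfy $A_i^*w_j=A_j^*w_i$ for all $i,j$, then
there is a unique $u\in U$ with $w_i=A_iu$ for all $i$.
\item If $S\colon U^*\to U$ is symmetric and $A_iSA_j^*=A_jSA_i^*$ for all
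$i,j$, then $S=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The real part of a product is unchanged by quaternion conjugation and by
cyclic permutation of the factors. For $a,b,u,v\in U$, this gives
\[
\re(aubv)=\re(vbua)=\re(buav).
\]
Taking $a=e_i$ and $b=e_j$ proves the identity. The $x_i$ then commute
by~\eqref{eqn:XX}.

(2) From $e_1u_2=e_2u_1$ and $e_1u_3=e_3u_1$ we get $u_2=-e_3u_1$ and
$u_3=e_2u_1$. The equation $e_2u_3=e_3u_2$ now reads $-u_1=u_1$.

(3) The equations define a linear map $W^3\to(U^*)^3$. Up to sign, it is the
transpose of the map $U^3\to W^3$ defined by the equations in (2). The latter is
injective, so the former is surjective, and its kernel has dimension $12-9=3$.
By (1), this kernel contains the image of $u\mapsto(A_1u,A_2u,A_3u)$. That map
is injective, so its image is the whole kernel.

(4) View $S$ as a symmetric tensor $\sum s_{pq}\,e_p\otimes e_q$. Then
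$A_iSA_j^*$ is the tensor $\sum s_{pq}\,e_ie_p\otimes e_je_q$, and $A_jSA_i^*$
is its transpose. The hypothesis is therefore that
$\sum s_{pq}\,e_ie_p\wedge e_je_q=0$ in $\bigwedge^2W$. For $(i,j)=(1,2)$, this
sum equals
\[
(s_{11}+s_{22})\,1\wedge e_3+s_{33}\,e_1\wedge e_2
+s_{13}(e_2\wedge e_3-1\wedge e_1)+s_{23}(e_3\wedge e_1-1\wedge e_2).
\]
So $s_{13}=s_{23}=s_{33}=0$. Permuting the indices cyclically gives $S=0$.
\end{proof}

\begin{remark}
The equations in (1) say that the form pulled back along $k^3\otimes U\to W$,
which has rank $4$, is invariant under partial transposition. Positive
semidefinite forms of this kind occur as bound entangled states in quantum
information theory~\cite{BDMSST}.
\end{remark}

\subsection{The tangent space and the component}

\begin{prop}\label{prop:tangent}
The tangent space to $C_3(\so_{10})$ at $x$ has dimension $51$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:duality}, we only need the ranks of $D_{-2}$ and $D_{-1}$.

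By~\eqref{eqn:XZ}, a triple $(Z_{P_i})$ lies in $\ker D_{-2}$ exactly when
$A_iP_j=A_jP_i$ for all $i,j$. Applying Lemma~\ref{lem:quat}(2) to the vectors
$P_i\phi$, for each $\phi\in U^*$, shows that all $P_i$ vanish. So $D_{-2}$ has
rank $9$.

By~\eqref{eqn:XY}, a triple $(Y_{C_i})$ lies in $\ker D_{-1}$ exactly when
\[
A_i^*C_j=A_j^*C_i\qquad\text{and}\qquad
C_jA_i^*-A_iC_j^*=C_iA_j^*-A_jC_i^*
\]
for all $i,j$. By parts (1) and (3) of Lemma~\ref{lem:quat}, the first set of
equations holds if and only if $C_i=A_iP$ for a linear map $P\colon U^*\to U$,
which is then unique. The second set becomes
\[
A_j(P+P^*)A_i^*=A_i(P+P^*)A_j^*.
\]
By Lemma~\ref{lem:quat}(4), this is equivalent to $P+P^*=0$. So $\ker D_{-1}$
has dimension $3$, and $D_{-1}$ has rank $33$. We conclude that
\[
\dim T_xC_3(\g)=135-2(9+33)=51.\qedhere
\]
\end{proof}

Since $51<55$, this already shows that $x$ is not in the principal component.

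\begin{prop}\label{prop:family}
The point $x$ lies on an irreducible closed subset $N\subset C_3(\so_{10})$
which consists of nilpotent triples and has dimension at least $51$.
\end{prop}

\begin{proof}
Let $G=SO(V)$, and let $H\subset G$ be the parabolic subgroup stabilizing the
isotropic subspace $U^*$. Its nilradical is $\n=\g_1\oplus\g_2$, and both $\n$
and $G/H$ have dimension $15$. Since $[\n,\n]\subset\g_2$, the commuting triples
in $\n$ are cut out of $\n^3$ by $9$ equations. Let $N_0$ be a component of this
set which contains $x$. It has dimension at least $45-9=36$, and it is stable
under the connected group $H$.

Let $N$ be the image of the proper map $G\times^HN_0\to C_3(\g)$. It is
irreducible and consists of nilpotent triples. The source has dimension at least
$51$, so it is enough to show that the fiber over $x$ is a single point.

Suppose that $x\in g\cdot\n^3$. The square of any element of $\n$ has image in
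$U^*$, so $x_1^2V\subset gU^*$. On the other hand, $x_1^2$ restricts to
$-A_1^*A_1\colon U\to U^*$. The form $\re(e_1ue_1v)$ has matrix
$\operatorname{diag}(1,-1,-1)$ in the basis $e_1,e_2,e_3$, so this restriction
is an isomorphism. Hence $gU^*=U^*$ and $g\in H$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:so10}]
By Propositions~\ref{prop:tangent} and~\ref{prop:family}, the local dimension of
$C_3(\so_{10})$ at $x$ and the dimension of its tangent space are both $51$. So
$x$ is a smooth point, and $N$ is the unique component through it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DE}]
Each of the listed Dynkin diagrams has a subdiagram of type $D_5$, so $\g$ has a
Levi subalgebra with derived algebra $\so_{10}$. Apply
Lemma~\ref{lem:induction} with $d=4$ to the component in
Theorem~\ref{thm:so10}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
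Let $m=3$. In type $D_4$, irreducibility is Theorem~\ref{thm:so8}. In types
$D_l$ with $l\geq5$ and $E_6,E_7,E_8$, reducibility follows from
Theorem~\ref{thm:DE}. The types $B_l$, $C_l$, $F_4$ and $G_2$, and all cases
with $m\geq4$, are covered by the theorem of Kova\v{c}evi\'c quoted in the
introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
We use the Euclidean topology. The exponential map identifies a neighborhood of
$0$ in $C_m(\g)$ with a neighborhood $\Omega$ of the trivial homomorphism $1$,
and near $0$ it preserves the locus where the first entry is regular semisimple.
Shrink $\Omega$ so that it meets only components passing through $1$.

Suppose that $C_m(\g)$ is irreducible. Then the tuples lying in a maximal torus
are dense in $\Omega$. So $\Omega$ is contained in the irreducible variety
$\overline{G\cdot T^m}$, where $T$ is a maximal torus, and this variety is the
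only component through $1$.

Conversely, suppose that only one component passes through $1$. It contains
$T^m$, so the tuples with regular semisimple first entry are dense in it, and
hence in $\Omega$. Thus a neighborhood of $0$ in $C_m(\g)$ lies in $R_m(\g)$.
Both sets are cones, so $C_m(\g)$ is irreducible. The corollary now follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Open questions}\label{sec:questions}

After Theorem~\ref{thm:main}, the irreducibility of $C_m(\g)$ in characteristic
$0$ is undecided only for triples in finitely many algebras $\sll_n$. Much less
is known about the components in the reducible cases.

\begin{itemize}
\item Are $N$ and $R_3(\so_{10})$ the only components of $C_3(\so_{10})$? Every
proper Levi subalgebra of $\so_{10}$ is now known to have an irreducible variety
of commuting triples, so any further component consists of nilpotent triples.

\item Which equations cut out $N\cap R_3(\so_{10})$ in $N$? At a commuting
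triple in $\g_1^3$ which lies in the principal component, one of the conditions
(2)--(4) of Lemma~\ref{lem:quat} must fail.

\item Does Theorem~\ref{thm:main} hold in every good characteristic? The
computations of Section~\ref{sec:so10} require only that $2$ be invertible, but
Section~\ref{sec:so8} uses the representation theory of $\sll_2$ in
characteristic~$0$.
\end{itemize}

\end{document}
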